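\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On radial monotonicity of the Neumann heat kernel on the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ba\~nuelos, Kulczycki and Siudeja conjectured that the diagonal of the Neumann heat kernel of a convex planar domain with an axis of symmetry increases along hyperbolic radii. We show that this fails on an open dense set of such domains, for every choice of the base point and at arbitrarily small times. We then prove a substitute which holds for every domain, base point and time: the odd part of the diagonal, integrated over all later times, increases strictly along hyperbolic radii. We also extend the radial monotonicity of the diagonal itself from Euclidean balls to all hyperbolic balls and to spherical caps not larger than a hemisphere.
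\end{abstract}

\noindent\textbf{Key words:} Neumann heat kernel, Laugesen--Morpurgo conjecture, hyperbolic radius, short time asymptotics, reflection

\section{Introduction}\label{sec:intro}

Let $p_t(z,w)$ be the Neumann heat kernel of a bounded domain $\Om$, that is, the transition density of the reflecting Brownian motion in $\Om$. Its diagonal $p_t(z,z)$ measures how likely the particle is to be back at its starting point at time $t$. A nearby reflecting wall makes such a return easier. One therefore expects the diagonal to grow as $z$ moves from the middle of a convex domain to its boundary.

For a Euclidean ball, this expectation is a conjecture of Laugesen and Morpurgo, which arose from their work \cite{LM} on spectral zeta functions. Ba\~nuelos, Kulczycki and Siudeja \cite{BKS} obtained an analogue for reflecting Bessel processes. The conjecture itself was proved by Pascu and Gageonea \cite{PG} with the mirror coupling.

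The problem treated here is the extension to other domains proposed in \cite[Conjecture~5.1]{BKS}. Let $\Om$ be a bounded convex planar domain, symmetric about the real axis. Let $f$ be a conformal map of the unit disc onto $\Om$ which sends $(-1,1)$ to the axis of $\Om$. The conjecture asserts that
\begin{equation}\label{eq:conj}
r\longmapsto p_t\bigl(f(re^{i\theta}),f(re^{i\theta})\bigr)
\quad\text{is increasing for all $t>0$ and $\theta\in(0,\pi)$.}
\end{equation}
It was modelled on a theorem of Pascu \cite{Pa} (see also \cite{BP}), according to which an odd first nonconstant Neumann eigenfunction is monotone along the same curves. As $t\to\infty$, \eqref{eq:conj} gives a form of the hot spots property. That property has recently been established for simply connected planar domains, in \cite{OAI} for smooth ones and in \cite{Ba} for Lipschitz ones. These results concern the first nonconstant eigenfunctions and do not decide \eqref{eq:conj}.

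Some care is needed with the base point $f(0)$. Under \eqref{eq:conj} it minimizes the diagonal, so \eqref{eq:conj} cannot hold for all $f$ at once. The real question is whether every $\Om$ admits \emph{some} $f$ satisfying \eqref{eq:conj}. We answer it in the negative. The domains which admit such an $f$ form a nowhere dense set, even if \eqref{eq:conj} is required only for small $t$. On the other hand, Pascu's theorem does have a counterpart at every positive time, valid for all base points. To obtain it, one takes the odd part of the kernel and integrates it over $(t,\infty)$.

In section~\ref{sec:setting} we fix the notation, derive a necessary condition for \eqref{eq:conj} from the short time behavior of the kernel, and state the two main results (Theorem~\ref{th:generic} and Theorem~\ref{th:odd}). They are proved in sections~\ref{sec:generic} and~\ref{sec:odd}. Section~\ref{sec:example} contains explicit domains. Rectangles satisfy \eqref{eq:conj} when the base point is the center. An isosceles right triangle admits no base point, and a narrow sector admits none even if the base point may depend on $t$. In section~\ref{sec:ball} we show that the theorem of Pascu and Gageonea survives a change of curvature (Theorem~\ref{th:ball}).

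\section{Monotonicity along hyperbolic radii and its consequences}\label{sec:setting}

We identify $\R^2$ with $\C$. We write $\D$ for the unit disc, $\D^+$ for its open upper half and $D(z,r)$ for an open disc. Let $\sK$ be the set of bounded convex domains which are invariant under $z\mapsto\bar z$. We endow it with the Hausdorff distance between closures.

For $\Om\in\sK$, let $p_t$ be the kernel of $e^{t\Delta}$ under the Neumann condition. Let $0=\mu_0<\mu_1\le\cdots$ be the eigenvalues of $-\Delta$ and $\{\ph_j\}$ a real orthonormal basis of eigenfunctions. We choose each $\ph_j$ even or odd under $z\mapsto\bar z$. For an eigenvalue $\mu$, set $e_\mu:=\sum_{j:\,\mu_j=\mu}\ph_j^2$. Then
\begin{equation}\label{eq:q}
q_t(z):=p_t(z,z)=\sum_\mu e^{-\mu t}e_\mu(z).
\end{equation}
We have $\mu_j\ge cj$ for some $c>0$. By interior elliptic estimates, each derivative of $\ph_j$ is bounded on a compact subset by a polynomial in $\mu_j$. Thus \eqref{eq:q} and the similar series below converge locally uniformly with all derivatives.

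\begin{defn}
A conformal map $f$ of $\D$ onto $\Om\in\sK$ is \emph{admissible} if $f(\bar z)=\overline{f(z)}$. For such an $f$, we call $(\Om,f)$ \emph{monotone at $t$} if $r\mapsto q_t(f(re^{i\theta}))$ is nondecreasing on $(0,1)$ for each $\theta\in(0,\pi)$.
\end{defn}

Since $q_t$ is continuous and even, monotonicity at $t$ implies
\begin{equation}\label{eq:min}
q_t(f(0))\le q_t(z)\quad\text{for all }z\in\Om .
\end{equation}
Let $d(z)$ be the distance from $z$ to $\pd\Om$. An \emph{incenter} of $\Om$ is a point of $\Om$ where $d$ is maximal.

\begin{defn}
We denote by $\sS$ the set of $\Om\in\sK$ having an incenter $z_0$ such that $\nabla e_\mu(z_0)=0$ for every eigenvalue $\mu$.
\end{defn}

\begin{prop}\label{prop:necessary}
Suppose that, for some $\ep>0$, the pair $(\Om,f)$ is monotone at every $t\in(0,\ep)$. Then $\Om\in\sS$.
\end{prop}

The proof rests on an asymptotic formula of Varadhan type \cite{Va} for the reflected part of the kernel. Magnanini and Sakaguchi \cite{MS} used such formulas to study stationary hot spots under the Dirichlet condition.

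\begin{lem}\label{lem:Varadhan}
For $z\in\Om$ we have $q_t(z)>(4\pi t)^{-1}$ and
\[
\lim_{t\to0}\,t\log\Bigl(q_t(z)-\frac1{4\pi t}\Bigr)=-d(z)^2 .
\]
\end{lem}

\begin{proof}
Let $g_t(z,w)=(4\pi t)^{-1}e^{-|z-w|^2/4t}$ and let $\nu$ be the outer unit normal. Differentiate $\int_\Om g_s(z,\zeta)p_{t-s}(\zeta,w)\,d\zeta$ in $s$, apply Green's formula on the Lipschitz domain $\Om$, and integrate over $(0,t)$. This gives
\begin{equation}\label{eq:Duhamel}
p_t(z,w)-g_t(z,w)=\int_0^t\!\!\int_{\pd\Om}
\frac{\langle\zeta-z,\nu(\zeta)\rangle}{2s}\,g_s(z,\zeta)\,p_{t-s}(\zeta,w)\,|d\zeta|\,ds .
\end{equation}
By convexity, $\langle\zeta-z,\nu(\zeta)\rangle\ge d(z)>0$. Hence $p_t\ge g_t$.

Now take $w=z$, $t\le1$ and $\eta\in(0,1)$. In \eqref{eq:Duhamel}, replace $p_{t-s}$ by $g_{t-s}$ and restrict the integral to $t/2\le s\le(1+\eta)t/2$ and $|\zeta-z|<d(z)+\eta$. This part of $\pd\Om$ has positive length, and $s^{-1}+(t-s)^{-1}\le4/((1-\eta^2)t)$ for these $s$. Thus
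\[
q_t(z)-\frac1{4\pi t}\ge c\,t\exp\Bigl(-\frac{(d(z)+\eta)^2}{(1-\eta^2)t}\Bigr)
\]
with $c>0$ independent of $t$.

For the upper bound we use the Gaussian estimate
\[
p_t(z,w)\le C_\eta t^{-1}\exp\Bigl(-\frac{|z-w|^2}{4(1+\eta)t}\Bigr),\qquad t\le 1,
\]
which holds on every bounded planar domain with the extension property \cite[Theorem~3.2.9]{Da}. Put $X=s^{-1}+(t-s)^{-1}$, so that $X\ge4/t$. The integrand in \eqref{eq:Duhamel} is at most
\[
CX^3\exp\Bigl(-\frac{d(z)^2X}{4(1+\eta)}\Bigr)\le C'\exp\Bigl(-\frac{d(z)^2}{(1+2\eta)t}\Bigr).
\]
We let $t\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Set $z_0=f(0)$. By \eqref{eq:min} and Lemma~\ref{lem:Varadhan}, $z_0$ is an incenter. Moreover \eqref{eq:min} gives $\sum_\mu e^{-\mu t}\nabla e_\mu(z_0)=0$ for $t\in(0,\ep)$. The sum is analytic in $t>0$, so it vanishes for all $t>0$. Letting $t\to\infty$, we find successively that every coefficient is zero.
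\end{proof}

Our first main result disproves the conjecture.

\begin{thm}\label{th:generic}
The set $\sS$ is closed and nowhere dense in $\sK$. Consequently, every $\Om$ in the open dense set $\sK\setminus\sS$ has the following property: for each admissible $f$ and each $\ep>0$, there is $t\in(0,\ep)$ at which $(\Om,f)$ is not monotone.
\end{thm}

For the second one, we set
\begin{equation}\label{eq:U}
\begin{split}
k_t(z,w)&:=p_t(z,w)-p_t(z,\bar w),\\
U_t(z,w)&:=\int_t^\infty k_s(z,w)\,ds
=2\sum_{\ph_j\ \mathrm{odd}}\frac{e^{-\mu_jt}}{\mu_j}\,\ph_j(z)\ph_j(w).
\end{split}
\end{equation}
On each half of $\Om$, $k_t$ is the heat kernel with the Dirichlet condition on the axis and the Neumann condition on the rest of the boundary. In particular, $k_t(z,w)>0$ when $z$ and $w$ lie in the same open half.

\begin{thm}\label{th:odd}
Let $\Om\in\sK$, let $f$ be any admissible map and let $t>0$. For all $z,w\in\D^+$,
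\begin{equation}\label{eq:odd}
\frac{d}{d\lambda}\,U_t\bigl(f(\lambda z),f(\lambda w)\bigr)>0,\qquad 0<\lambda\le1 .
\end{equation}
In particular, the function
\[
z\longmapsto\int_t^\infty\bigl(p_s(z,z)-p_s(z,\bar z)\bigr)\,ds
\]
increases strictly along $r\mapsto f(re^{i\theta})$ for every $\theta\in(0,\pi)$.
\end{thm}

\begin{remark}
(i) By Theorem~\ref{th:generic}, there are counterexamples with analytic, strictly convex boundary arbitrarily close to a disc.
(ii) The lowest odd eigenvalue is simple. Letting $t\to\infty$ in Theorem~\ref{th:odd}, we see that the modulus of its eigenfunction is nondecreasing along the radii. This is the monotonicity of \cite{Pa,BP}.
(iii) If $\Om$ has two perpendicular axes of symmetry, then $\Om\in\sS$ by symmetry. We do not decide \eqref{eq:conj} for these domains when $f(0)$ is the center. Nor do we know whether the time integration in Theorem~\ref{th:odd} can be removed.
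\end{remark}

\section{Proof of Theorem~\ref{th:generic}}\label{sec:generic}

We first record a standard stability property in the form in which it is used here and in the next section.

\begin{lem}\label{lem:stable}
Let $\Om_n,\Om\in\sK$ with $\Om_n\subset\Om$. Assume that each compact subset of $\Om$ lies in $\Om_n$ for large $n$. Let $(\mu_j^n,\ph_j^n)$ be the eigenpairs of $\Om_n$. Then $\mu^n_j\ge cj$ with $c>0$ independent of $n$. Along a subsequence, $\mu_j^n\to\mu_j$ and $\ph_j^n\to\ph_j$ in $C^1_{\mathrm{loc}}(\Om)$ for every $j$, where $\{\ph_j\}$ is an orthonormal basis of eigenfunctions of $\Om$.
\end{lem}

\begin{proof}
For large $n$, the convex sets $\Om_n$ lie between two fixed concentric discs. Radial stretching therefore maps them onto $\D$ with uniformly bounded bi-Lipschitz constants. This yields $\mu_j^n\ge cj$ by the min--max principle, and also a uniform inequality $\|u\|_{L^4(\Om_n)}\le C\|u\|_{H^1(\Om_n)}$.

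Restricting the first $j+1$ eigenfunctions of $\Om$ to $\Om_n$ shows that $\limsup_n\mu_j^n\le\mu_j$. By interior estimates and a diagonal argument, we may assume that $\mu_j^n\to\tilde\mu_j\le\mu_j$ and $\ph_j^n\to\ph_j\in H^1(\Om)$ in $C^1_{\mathrm{loc}}$. The $L^4$ bound prevents any loss of $L^2$ mass near $\pd\Om$, so the $\ph_j$ are orthonormal. Also $1_{\Om_n}\nabla\ph_j^n\to\nabla\ph_j$ weakly in $L^2(\Om)$. Testing with restrictions of functions in $H^1(\Om)$, we see that $\ph_j$ is a Neumann eigenfunction with eigenvalue $\tilde\mu_j$. By min--max, $\mu_j\le\tilde\mu_j$. Thus $\tilde\mu_j=\mu_j$ for all $j$, and the $\ph_j$ span every eigenspace.
\end{proof}

The next lemma shows that a flat wall near a point is detected by the functions $e_\mu$ at that point. No convexity is assumed. The use of finite propagation speed to compare spectral kernels follows \cite{CGT,LS}.

\begin{lem}\label{lem:wall}
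Let $0<\delta<\delta'$ and $\Pi=\{\Re z<\delta\}$. Let $\Om'$ be a bounded smooth domain with $\Om'\cap D(0,\delta')=\Pi\cap D(0,\delta')$. Then $\nabla e_\mu(0)\ne0$ for some Neumann eigenvalue $\mu$ of $\Om'$.
\end{lem}

\begin{proof}
Take $K\in C_c^\infty((0,2\delta'))$ with $K'(2\delta)\ne0$, extend it by zero, and set
\[
\psi(x)=\int_\R K\bigl(\sqrt{x^2+y^2}\bigr)\,dy,\qquad
h(\mu)=\int_\R\psi(\tau)\cos(\tau\sqrt\mu)\,d\tau .
\]
The function $h$ decreases rapidly, and $h(|\xi|^2)$ is the Fourier transform of $K(|\cdot|)$ on $\R^2$. Let $w^*=2\delta-\bar w$ be the mirror image of $w$ in $\pd\Pi$. By even reflection, the operator $h(-\Delta)$ on $\Pi$ with the Neumann condition has the kernel
\begin{equation}\label{eq:image}
K(|z-w|)+K(|z-w^*|).
\end{equation}

Choose $\ep\in(0,\delta)$ so that $\psi$ is supported in $|\tau|<2(\delta'-\ep)$. Let $u,v\in C_c^\infty(D(0,\ep))$ and write $C_\tau=\cos(\tau\sqrt{-\Delta})$. Solutions of the Neumann wave equation propagate at speed at most one. Hence, for $|\tau|<\delta'-\ep$, the function $C_\tau u$ is supported in $D(0,\delta')$ and is the same for $\Om'$ and for $\Pi$. Since
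\[
\langle C_{2\tau}u,v\rangle=2\langle C_\tau u,C_\tau v\rangle-\langle u,v\rangle,
\]
the number $\langle h(-\Delta)u,v\rangle$ is also the same for the two domains. So \eqref{eq:image} is the kernel of $h(-\Delta)$ on $\Om'$ for $z,w\in D(0,\ep)$. On the diagonal this reads
\[
\sum_\mu h(\mu)e_\mu(z)=K(2\delta-2\Re z).
\]
The gradient of the right hand side at $0$ is not zero.
\end{proof}

We connect a convex domain to a domain of this kind by an analytic deformation.

\begin{lem}\label{lem:analytic}
Let $R_0,R_1$ be positive smooth $2\pi$-periodic functions. For $s\in[0,1]$, set $R_s=(1-s)R_0+sR_1$ and $\Om_s=\{re^{i\theta}\,;\,0\le r<R_s(\theta)\}$. Consider the condition
\begin{equation}\label{eq:critical}
\nabla e_\mu(0)=0\quad\text{for every Neumann eigenvalue $\mu$ of $\Om_s$.}
\end{equation}
If \eqref{eq:critical} holds for all $s$ in a nonempty open subinterval of $[0,1]$, then it holds for $s=1$.
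\end{lem}

\begin{proof}
Take a smooth diffeomorphism $\Phi_1:\overline{\Om_0}\to\overline{\Om_1}$ which preserves each ray from $0$ and equals the identity near $0$. Then $\Phi_s=(1-s)\,\mathrm{id}+s\Phi_1$ has positive radial derivative along each ray. So it is a diffeomorphism of $\overline{\Om_0}$ onto $\overline{\Om_s}$, equal to the identity near $0$. Let $J_s$ be its Jacobian.

The unitary maps $u\mapsto J_s^{1/2}\,u\circ\Phi_s$ carry the Neumann forms of $\Om_s$ to closed forms on $L^2(\Om_0)$. These forms have the fixed domain $H^1(\Om_0)$, and their coefficients are analytic in $s$ near $[0,1]$. They define a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich--Kato theorem \cite[Chapter~VII, Theorem~3.9 and Remark~4.22]{Ka}, such a family has eigenvalues $\mu_j(s)$ and a complete orthonormal system of eigenfunctions $\ph_j(s)$, all analytic in $s\in[0,1]$. Here the eigenvalues need not be ordered.

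Near $0$ we have $\Delta\ph_j(s)=-\mu_j(s)\ph_j(s)$. By interior estimates, $\ph_j(s)$ is therefore analytic in $s$ also as a $C^1$ function near $0$.

Group the indices into classes $I$ on which the functions $\mu_j(\cdot)$ are identical. Each class is finite, and
\[
a_I(s):=\nabla\Bigl(\sum_{j\in I}|\ph_j(s)|^2\Bigr)(0)
\]
is analytic on $[0,1]$. Outside a countable set of $s$, different classes have different eigenvalues. For such $s$, \eqref{eq:critical} says that $a_I(s)=0$ for all $I$. Hence every $a_I$ vanishes identically. At $s=1$, each $\nabla e_\mu(0)$ is a finite sum of the vectors $a_I(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
We first show that $\sS$ is closed. Let $\Om_n\in\sS$ converge to $\Om\in\sK$. The set $\sS$ is invariant under dilations centered on the real axis. After dilating $\Om_n$ by factors tending to $1$, we may therefore assume the hypotheses of Lemma~\ref{lem:stable}.

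Let $z_n$ be an incenter of $\Om_n$ as in the definition of $\sS$. Along a subsequence, $z_n$ converges to an incenter $z_0$ of $\Om$. Fix an eigenvalue $\mu$ of $\Om$ and set $I=\{j\,;\,\mu_j=\mu\}$. For large $n$, we have $\mu_j^n\ne\mu_i^n$ whenever $j\in I$ and $i\notin I$. Hence $\sum_{j\in I}(\ph_j^n)^2$ is a sum of functions $e_{\mu'}$ of $\Om_n$, and its gradient vanishes at $z_n$. Lemma~\ref{lem:stable} gives $\nabla e_\mu(z_0)=0$. Thus $\Om\in\sS$.

Next we show that every nonempty open set $\mathscr U\subset\sK$ meets $\sK\setminus\sS$. The set $\mathscr U$ contains a polygon with a vertex at the right end of its axis. The largest inscribed discs of this polygon stay at a positive distance from that vertex. We mollify the support function of the polygon with an even kernel and add a small positive constant. In this way we obtain $\Om_0\in\mathscr U$ whose boundary is smooth with positive curvature, and whose largest inscribed disc does not touch the right end of the axis. This disc is unique because $\Om_0$ is strictly convex, so its center is real. After a translation we may assume that it is $D(0,r_0)$.

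Write $\Om_0=\{re^{i\theta}\,;\,r<R_0(\theta)\}$. The function $R_0$ is even and $R_0(0)>r_0$. Choose $0<\theta_1<\theta_2<\pi/2$ with $R_0>r_0$ on $[-\theta_2,\theta_2]$. Choose $0<\delta<r_0\cos\theta_2$ and put $\delta'=\delta/\cos\theta_1$. Let $\chi:[-\pi,\pi]\to[0,1]$ be smooth and even, equal to $1$ on $[-\theta_1,\theta_1]$ and supported in $(-\theta_2,\theta_2)$. Set
\[
R_1(\theta)=\chi(\theta)\frac{\delta}{\cos\theta}+(1-\chi(\theta))R_0(\theta),
\]
and let $\Om_s$ be as in Lemma~\ref{lem:analytic}. We have $R_1=\delta/\cos\theta$ for $|\theta|\le\theta_1$ and $R_1\ge\delta'$ elsewhere. Therefore $\Om_1$ coincides with $\{\Re z<\delta\}$ inside $D(0,\delta')$. By Lemma~\ref{lem:wall}, \eqref{eq:critical} fails at $s=1$. By Lemma~\ref{lem:analytic}, it fails for arbitrarily small $s>0$.

For small $s>0$, the boundary of $\Om_s$ still has positive curvature, and $\Om_s\in\mathscr U$. Moreover $D(0,r_0)\subset\Om_s\subset\Om_0$, so that $0$ is the only incenter of $\Om_s$. Hence $\Om_s\notin\sS$ for every small $s$ at which \eqref{eq:critical} fails. This proves that $\sS$ is nowhere dense. The last assertion follows from Proposition~\ref{prop:necessary}.
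\end{proof}

\section{Proof of Theorem~\ref{th:odd}}\label{sec:odd}

In this section we pull all kernels back to $\D$ by $f$, keeping the same symbols. Set
\[
\rho=|f'|^2,\qquad L=\rho^{-1}\Delta,\qquad \xi=r\,\pd_r,\qquad
\sigma=2+\xi\log\rho=2\Re\Bigl(1+\frac{zf''}{f'}\Bigr).
\]
Then $p_t$ is the Neumann heat kernel of $L$ with respect to $\rho\,dA$, where $dA$ is the area measure. We denote the semigroup by $P_t$. Since $\Om$ is convex, $\sigma>0$ in $\D$ \cite[Section~2.5]{Du}. This positivity is also what drives the scaling coupling of \cite{Pa}. We use it through the identity
\begin{equation}\label{eq:commute}
\xi L=L\xi-\sigma L ,
\end{equation}
which follows from $\Delta\xi=\xi\Delta+2\Delta$. Define
\[
V_t(z,w):=(\xi_z+\xi_w)U_t(z,w).
\]
The assertion \eqref{eq:odd} means that $V_t>0$ on $\D^+\times\D^+$. Since $\pd_tU_t=L_zU_t=-k_t$, \eqref{eq:commute} gives
\begin{equation}\label{eq:V}
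\pd_tV_t=L_zV_t+\sigma(z)k_t(z,w).
\end{equation}

In the next three lemmas we assume that $f$ extends conformally to a neighborhood of $\overline\D$. The kernels are then smooth on $(0,\infty)\times\overline\D\times\overline\D$. For a function $g$ supported in the upper half plane, we write $g^{\mathrm o}(z)=g(z)-g(\bar z)$.

\begin{lem}\label{lem:compare}
Let $W$ be smooth on $(0,\infty)\times\overline{\D^+}$, with $\pd_tW\ge LW$ in $\D^+$ and $W\ge0$ on $\pd\D^+$. Suppose that $W(t)$ converges in $L^2(\D^+)$ to a nonnegative function as $t\to0$. Then $W\ge0$.
\end{lem}

\begin{proof}
The negative part $W_-$ vanishes on $\pd\D^+$. Hence
\[
\frac12\frac{d}{dt}\int_{\D^+}W_-^2\,\rho\,dA\le-\int_{\D^+}W_-\Delta W\,dA=-\int_{\D^+}|\nabla W_-|^2\,dA\le0 .
\]
The integral on the left tends to $0$ as $t\to0$.
\end{proof}

The following lemma supplies the boundary values needed for \eqref{eq:V}. Let $\Gamma$ be the open upper half of the unit circle.

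\begin{lem}\label{lem:boundary}
We have $\xi_wU_t(z,w)\ge0$ for $t>0$, $z\in\Gamma$ and $w\in\D^+$.
\end{lem}

\begin{proof}
Take $0\le b\in C_c^\infty(\Gamma)$ and put $u(t,w)=\int_\Gamma U_t(z,w)b(z)\,|dz|$. Let $u_0\in C^\infty(\overline\D)$ be the odd harmonic function with $\pd_ru_0=b^{\mathrm o}$ on $\pd\D$. For odd $\ph_j$, Green's formula gives
\[
\int_\D u_0\ph_j\,\rho\,dA=\frac{2}{\mu_j}\int_\Gamma b\,\ph_j\,|dz| .
\]
By \eqref{eq:U}, it follows that $u(t)=P_tu_0$. In particular $u(t)\to u_0$ in $H^1(\D)$ as $t\to0$.

Set $W=\xi u$. For $t>0$, it vanishes on the circle by the Neumann condition and on the real diameter by oddness. In $\D^+$ we have $Lu=-\int_\Gamma k_t(z,\cdot)b(z)\,|dz|\le0$. So \eqref{eq:commute} yields $\pd_tW=LW-\sigma Lu\ge LW$. The initial value $\xi u_0$ is the harmonic extension of $b^{\mathrm o}$, which is nonnegative in $\D^+$. By Lemma~\ref{lem:compare}, $W\ge0$. Since $b$ is arbitrary, the claim follows.
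\end{proof}

\begin{lem}\label{lem:interior}
We have $V_t(z,w)\ge0$ for $t>0$ and $z,w\in\D^+$.
\end{lem}

\begin{proof}
Set
\[
N(z,w)=-\frac1{2\pi}\bigl(\log|z-w|+\log|1-z\bar w|\bigr),\qquad G(z,w)=N(z,w)-N(z,\bar w).
\]
We have $-\Delta_zN=\delta_w$, and the normal derivative of $N(\cdot,w)$ on $\pd\D$ equals $-1/2\pi$ for every $w$. Hence, for $g\in C_c^\infty(\D^+)$, the function $Gg:=\int G(\cdot,w)g(w)\,dA(w)$ is the odd solution of $-\Delta u=g^{\mathrm o}$ with the Neumann condition. Comparing coefficients with \eqref{eq:U}, we obtain
\[
\int U_t(\cdot,w)g(w)\,dA(w)=P_tGg .
\]

Now let $g\ge0$ and $W(t,z)=\int V_t(z,w)g(w)\,dA(w)$. Integration by parts in $w$ gives
\[
W(t)=\xi P_tGg-P_tG(2g+\xi g).
\]
As $t\to0$, this converges in $L^2$ to
\[
\xi Gg-G(2g+\xi g)=\int\bigl[(\xi_z+\xi_w)G\bigr](\cdot,w)\,g(w)\,dA(w).
\]
We have $(\xi_z+\xi_w)\log|z-w|=1$ and
\[
(\xi_z+\xi_w)\log|1-z\bar w|=1-\frac{1-|zw|^2}{|1-z\bar w|^2}.
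\]
Therefore
\[
(\xi_z+\xi_w)G(z,w)=\frac{1-|zw|^2}{2\pi}\Bigl(\frac1{|1-z\bar w|^2}-\frac1{|1-zw|^2}\Bigr).
\]
This is nonnegative on $\D^+\times\D^+$, because $|1-zw|^2-|1-z\bar w|^2=4\Im z\Im w$. So the initial value of $W$ is nonnegative.

By \eqref{eq:V}, $\pd_tW\ge LW$ in $\D^+$. On the real diameter, $W=0$ by oddness. For $z\in\Gamma$ we have $\xi_zU_t=0$, so that $W(t,z)\ge0$ by Lemma~\ref{lem:boundary}. Lemma~\ref{lem:compare} gives $W\ge0$, and $g$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
For a general admissible $f$, put $f_n(z)=f((1-1/n)z)$, $n\ge2$. This map extends conformally across $\pd\D$, and its function $\sigma$ is $\sigma((1-1/n)z)>0$. So the domains $\Om_n=f_n(\D)$ belong to $\sK$, and they exhaust $\Om$. Let $U^n_t$ be their kernels, pulled back by $f_n$. By Lemma~\ref{lem:interior}, $U_t^n(\lambda z,\lambda w)$ is nondecreasing in $\lambda$ for $z,w\in\D^+$.

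We apply Lemma~\ref{lem:stable}, choosing the subsequence so that the parity of each $\ph_j^n$ is eventually constant. The series \eqref{eq:U} then converges term by term. Its tails are small uniformly in $n$, by $\mu^n_j\ge cj$ and the interior estimates. Thus $U_t^n\to U_t$ pointwise, and $V_t\ge0$ on $\D^+\times\D^+$ for every $t>0$.

Suppose that $V_t(z,w)=0$ for some $t>0$ and $z,w\in\D^+$. Then $(t,z)$ is an interior minimum point of $V_\cdot(\cdot,w)$, where $\pd_tV=0$ and $L_zV\ge0$. This contradicts \eqref{eq:V}, since $\sigma(z)k_t(z,w)>0$.
\end{proof}

\section{Examples and counterexamples}\label{sec:example}

For a disc, \eqref{eq:conj} holds exactly when $f(0)$ is the center, by \cite{PG}. The disc is not the only domain for which a suitable base point exists.

\begin{example}
Let $\Om=(-a,a)\times(-b,b)$, $f(0)=0$ and $f'(0)>0$. Then $q_t(x+iy)$ is the product of the diagonals of two intervals. These are strictly increasing in $|x|$ and $|y|$ respectively (this is the case $n=1$ of Theorem~\ref{th:ball} below).

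Since $f$ is convex, $zf'(z)$ is univalent by Alexander's theorem \cite[Section~2.5]{Du}. It commutes with the reflections in both coordinate axes and has positive derivative at $0$. So it maps each quadrant of $\D$ into the same quadrant of $\C$. As $r\,\pd_rf(z)=zf'(z)$, both $|\Re f|$ and $|\Im f|$ are nondecreasing along each radius, and at least one of them increases strictly. Hence \eqref{eq:conj} holds.
\end{example}

Theorem~\ref{th:generic} does not name a particular domain. We give two, based on the behavior for large $t$. In the first one, the first nonconstant eigenfunction is odd, as in Pascu's theorem.

\begin{example}
Consider the triangle $\{x>0,\ y>0,\ x+y<\pi\}$, whose axis is $x=y$. After a rotation it belongs to $\sK$. Even reflection in the hypotenuse shows that its Neumann eigenfunctions are
\[
\cos mx\cos ny+(-1)^{m+n}\cos nx\cos my,\qquad m\ge n\ge0,
\]
with eigenvalues $m^2+n^2$. The eigenfunction $\cos x-\cos y$ vanishes on the axis. So, for $0<a<\pi/2$ and $t\to\infty$,
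\[
q_t\bigl((a,a)\bigr)=\frac{2}{\pi^2}+\frac{8}{\pi^2}\,e^{-2t}\cos^4a+O(e^{-4t}).
\]
Since $\cos^4a$ is strictly decreasing, each base point violates \eqref{eq:min} for all sufficiently large $t$.
\end{example}

In the second one, the base point may even be chosen after the time.

\begin{example}
Let $\Om=\{re^{i\theta}\,;\,0<r<1,\ |\theta|<\beta\}$ with $0<\beta\le\pi/8$. We claim that there is $t_0$ such that, for each $t\ge t_0$, no admissible $f$ makes $(\Om,f)$ monotone at $t$.

Separate the variables, and let $j_{\nu,1}$ be the first positive zero of the Bessel function $J_\nu$. A mode depending on $\theta$ has eigenvalue at least $(\pi/2\beta)^2\ge16>j_{1,1}^2$. Hence $\mu_1=j_{1,1}^2$ is simple, and $\ph_1$ is a multiple of $J_0(j_{1,1}r)$. Its zero set is the arc $r=r_*:=j_{0,1}/j_{1,1}$. Moreover $e^{\mu_1t}(q_t-|\Om|^{-1})\to\ph_1^2$ locally uniformly as $t\to\infty$.

Suppose that $(\Om,f_n)$ is monotone at $t_n$, where $t_n\to\infty$. Identify $\Om$ with $\D$ by a fixed admissible map. We may assume that the base points $f_n(0)$ converge to some $\zeta\in[-1,1]$. Let $w$ be a zero of $\ph_1$ off the axis. The function $q_{t_n}$ is nondecreasing along the hyperbolic geodesic from $f_n(0)$ to $w$. In the limit, $\ph_1^2$ is nondecreasing along the geodesic from $\zeta$ to $w$, and so it vanishes there.

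Thus a subarc of $\{r=r_*\}$ lies on a hyperbolic geodesic of $\Om$. The hyperbolic reflection in that geodesic is an anticonformal map of $\Om$ onto itself which fixes the subarc pointwise. By the identity theorem it equals $z\mapsto r_*^2/\bar z$. This map is unbounded on $\Om$, which is a contradiction.
\end{example}

\section{Geodesic balls in space forms}\label{sec:ball}

Let $M$ be $\R^n$ ($n\ge1$), the hyperbolic space $\mathbb H^n$ or the unit sphere $\mathbb S^n$ ($n\ge2$), with distance $d(\cdot,\cdot)$. Let $B$ be the open ball of radius $R$ about a point $o$, where $R\le\pi/2$ if $M=\mathbb S^n$. We write $|y|=d(o,y)$, and $p_t$ now denotes the Neumann heat kernel of $B$.

\begin{thm}\label{th:ball}
For every $t>0$, the function $x\mapsto p_t(x,x)$ has strictly positive radial derivative at each $x\in B\setminus\{o\}$.
\end{thm}

For $M=\R^n$, the strict radial monotonicity is the theorem of \cite{PG}. The proof there rests on the observation that the mirror of a mirror coupling in a ball moves only toward the center; compare also \cite{Ke}. We express this observation as a two-point maximum principle, in the manner of \cite{AC}. It then applies to the three geometries at once.

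By a hyperplane we mean a complete totally geodesic hypersurface $H\subset M$, and we write $S_H$ for the isometric reflection in $H$. For $y\ne y'$, the points equidistant from $y$ and $y'$ form a hyperplane $H$, and $S_Hy=y'$.

\begin{lem}\label{lem:twopoint}
Let $x\in B$ and
\[
\sO=\bigl\{(y,y')\in\overline B\times\overline B\,;\ d(x,y)\le d(x,y'),\ |y'|\le|y|\bigr\}.
\]
Then $p_t(x,y)\ge p_t(x,y')$ for all $t>0$ and $(y,y')\in\sO$.
\end{lem}

\begin{proof}
Let $g\in C_c^\infty(B)$ be a nonincreasing function of $d(x,\cdot)$, and let $u$ be the Neumann heat flow starting from $g$. It is smooth on $[0,\infty)\times\overline B$. Put $\psi(y)=|y|^2$ and $C=1+2\sup_B|\Delta\psi|$. For $\ep>0$, define
\[
F(t,y,y')=u(t,y)-u(t,y')+\ep\bigl(1+Ct+\psi(y)+\psi(y')\bigr).
\]
It suffices to show that $F>0$ on $[0,\infty)\times\sO$. Indeed, we can then let $\ep\to0$ and let $g$ tend to the Dirac mass at $x$.

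We have $F>0$ when $t=0$ and when $y=y'$. If the claim fails, then by compactness there are a first time $t>0$ and a pair $(y,y')\in\sO$ with $F(t,y,y')=0$. At this time $F\ge0$ on $\sO$, and $y\ne y'$. Let $H$ be the hyperplane bisecting $y$ and $y'$. The two inequalities defining $\sO$ say that $x$ lies in the closed side of $H$ containing $y$, and $o$ in the closed side containing $y'$. There are three cases.

Suppose that $|y|<R$. Then $|y'|<R$, and $(w,S_Hw)\in\sO$ for all $w$ near $y$. The function $w\mapsto F(t,w,S_Hw)$ has a local minimum at $y$, so its Laplacian there is nonnegative. Since $S_H$ is an isometry,
\[
\pd_tF(t,y,y')=\Delta u(t,y)-\Delta u(t,y')+\ep C\ge\ep .
\]
This contradicts the choice of $t$ as a first time.

Suppose that $|y|=|y'|=R$. Then $o\in H$. Move $y$ and $y'$ radially inward at unit speed. They remain mirror images in $H$, so the pair stays in $\sO$. By the Neumann condition, $F$ has initial derivative $-4\ep R<0$. Hence $F$ becomes negative, which is impossible.

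Finally, suppose that $|y'|<|y|=R$. Move only $y$ radially inward. Let $a=|x|<R$, and let $\gamma$ be the angle at $o$ between $x$ and $y$ (arbitrary if $a=0$). By the law of cosines, the outward radial derivative of $d(x,\cdot)$ at $y$ has the sign of
\[
\begin{cases}
R-a\cos\gamma & \text{in }\R^n,\\
\sinh R\cosh a-\cosh R\sinh a\cos\gamma & \text{in }\mathbb H^n,\\
\sin R\cos a-\cos R\sin a\cos\gamma & \text{in }\mathbb S^n.
\end{cases}
\]
These are at least $R-a$, $\sinh(R-a)$ and $\sin(R-a)$ respectively, where the last bound uses $R\le\pi/2$. So $d(x,y)$ initially decreases, and the pair stays in $\sO$. The initial derivative of $F$ is $-2\ep R<0$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ball}]
Let $\mathbf n$ be the outward radial unit vector at $x$ and $H$ the hyperplane through $x$ orthogonal to $\mathbf n$. Let $E$ be the part of $B$ in the open side of $H$ not containing $o$. It is convex, hence connected. For $y\in E$ we have $d(x,y)=d(x,S_Hy)$ and $|S_Hy|<|y|$. By Lemma~\ref{lem:twopoint},
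\[
v(t,y):=p_t(x,y)-p_t(x,S_Hy)
\]
is a nonnegative solution of the heat equation in $E$. It vanishes on $H\cap B$. By the symmetry of $p_t$, the radial derivative of the diagonal at $x$ equals
\[
2\,\pd_{\mathbf n}p_t(x,\cdot)(x)=\pd_{\mathbf n}v(t,x).
\]
By the strong maximum principle and Hopf's lemma, this is positive unless $v=0$ on $(0,t]\times E$.

Assume the latter. For $0<s\le t$, the normal derivative of $p_s(x,\cdot)$ then vanishes on $H\cap B$ as well as on $\pd B$. So $\int_Ep_s(x,y)\,dy$ does not depend on $s$, and it equals the integral over $S_HE$. Up to a null set, $E\cup S_HE$ is a neighborhood of $x$. Letting $s\to0$, we conclude that $p_t(x,\cdot)$ has total mass one on $E\cup S_HE$. But $o\notin H$, so $E$ has less than half the volume of $B$. This contradicts the strict positivity of $p_t$ on $B$.
\end{proof}

\end{document}
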